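\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\ff}{\mathbf f}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
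\allowdisplaybreaks

\begin{document}

\title{Simultaneous operator-free sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator-free sparse domination principle of Lerner, Lorist and Ombrosi assigns a sparse family of cubes to a family of functions $f(x,Q)$. We show that a single sparse family serves all members of a $d$-dimensional space of such families, and more generally of a class of local rank $d$. For prescribed sparseness we find the exact range of admissible rearrangement levels, which exceeds the known range already for $d=1$, and coefficients of optimal size. For families of the canonical form we prove that the original coefficients, at a level independent of $d$, can be kept if the constants are allowed to depend on $d$. The Carleson constant must then grow at least like $d\log d$. As an application we obtain a convex body version of the local mean oscillation estimate.
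\end{abstract}

\maketitle

\section{Introduction}
A pointwise sparse bound controls a function on a cube $Q\subset\R^n$ by a sum
$$\sum_{P\in\mc F}a_P\chi_P,$$
where the cubes of $\mc F$ overlap very little and $a_P$ is computed from local information on $P$.

Lerner's local mean oscillation estimate \cite{Le10,Hy14} is such a bound for an arbitrary measurable function. Following the work of Lacey \cite{La17}, general principles for operators were developed in \cite{Le16,LO20,Lo21}. Lerner, Lorist and Ombrosi \cite{LLO} unified these results by working with a family of functions $\ff=\{f_P,f_{R,P}\}$ indexed by cubes $R\subseteq P$. Put
$$\ga_P(\ff;t):=(f_P\chi_P)^*(t|P|)+(m_P^{\#}\ff)^*(t|P|),$$
where $m_P^{\#}\ff$ is a sharp maximal function. We call $t$ the \emph{level}. The main result of that paper, \cite[Theorem 3.2]{LLO}, states that under two compatibility conditions there is, for each $\eta\in(0,1)$, an $\eta$-sparse family $\mc F$ with
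\begin{equation}\label{llo}
|f_Q|\lesssim C_r\Big(\sum_{P\in\mc F}\ga_P\big(\ff;\tfrac{1-\eta}{2^{n+2}}\big)^r\chi_P\Big)^{1/r}\qquad\text{a.e. on }Q.
\end{equation}
This principle has recently led to sparse bounds which retain cancellation, in the work of Conde Alonso, Lorist and Rey \cite{CLR} and of Lerner \cite{Le26}. A variant of it appears in Di Plinio \cite[Proposition 5.1]{DP}.

The family $\mc F$ in \eqref{llo} depends on $\ff$. Finitely many $\ff$ can be treated together by joining their exceptional sets, see \cite[Remark 5.2]{DP}. This does not give \eqref{llo} for their linear combinations, whose coefficients may be much smaller. For operators, a sparse family common to all linear combinations of $d$ inputs is provided by the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}. Hyt\"onen \cite{Hy24} gave an abstract version, and Laukkarinen and Lorist \cite{LL} showed that it follows from scalar sparse form bounds. In these works the coefficients are norms of the input. The coefficients in \eqref{llo} are not subadditive, and they control no integral of the functions involved.

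In this article we prove that the operator-free principle itself holds simultaneously on any $d$-dimensional space of families. There are two versions, depending on whether the sparseness or the level is prescribed.

\smallskip
\emph{Prescribed sparseness.} A common $\eta$-sparse family with coefficients at the level $\tau$ always exists if and only if
\begin{equation}\label{range}
2^nd\,\tau\,\frac{2-\tau}{1-\tau}\le1-\eta .
\end{equation}
If \eqref{range} holds with a fixed factor to spare, then the bound holds with a constant independent of $d$ and $n$ and with the coefficients
\begin{equation}\label{Gamma}
\Gamma_P(\ff):=\Big(\sum_{j=1}^d\ga_P(\ff;j\tau)^2\Big)^{1/2}\le\sqrt d\,\ga_P(\ff;\tau).
\end{equation}
See Theorem \ref{thmA} and Proposition \ref{sharprange}. For $d=1$ this contains \eqref{llo} and extends it to the full range of levels. The coefficients \eqref{Gamma} are optimal for every prescribed decay of $t\mapsto\ga_P(\ff;t)$, up to a constant factor and a fixed dilation of the levels, in the sense explained after Proposition \ref{sharpcoef}.

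\smallskip
\emph{Prescribed level.} In the canonical case $f_{R,P}=f_P-f_R$ the level need not depend on $d$ at all. Theorem \ref{thmB} gives a common Carleson family with the coefficients $\ga_P(\ff;2^{-n-6})$, which are those of \eqref{llo} for $\eta=\frac{15}{16}$. The usual iteration cannot give this, because the exceptional sets of the different $\ff$ may cover the whole cube. We show instead that a stopping procedure which remembers all earlier stopping cubes loses a fixed portion of the measure after boundedly many generations.

One might expect $d$ dimensions to cost no more than $d$ separate families, that is, a Carleson constant of order $d$. This is false: already for the local mean oscillation estimate the constant is at least of order $d\log d$ (Proposition \ref{sharpcar}). Our upper bound comes from a compactness argument and is not explicit, and we do not know the true order of growth.

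\bigskip
Section \ref{sec:def} fixes the definitions. The two principles are proved in Section \ref{sec:main}, and the lower bounds in Section \ref{sec:sharp}. Section \ref{sec:lmo} treats the local mean oscillation estimate.

\section{Main definitions}\label{sec:def}
\subsection{Dyadic cubes}
Cubes are half-open, and a cube $Q\subset\R^n$ is fixed throughout. We write $\mc D(P)$ for the dyadic subcubes of $P$, including $P$.

Following \cite{LLO}, we call $\mc F=\bigcup_{k\ge0}\mc F_k\subset\mc D(Q)$ \emph{contracting} if $\mc F_0=\{Q\}$, each $\mc F_k$ is pairwise disjoint, every cube of $\mc F_{k+1}$ lies in a cube of $\mc F_k$, and $\sum_{P\in\mc F_k}|P|\to0$. The \emph{successors} of $P\in\mc F_k$ are the cubes of $\mc F_{k+1}$ inside $P$, and $E_P$ is the part of $P$ which they do not cover. A contracting family is \emph{$\eta$-sparse} if $|E_P|\ge\eta|P|$ for all $P\in\mc F$.

A family $\mc F\subset\mc D(Q)$ is \emph{$\Lambda$-Carleson} if $\sum_{R\in\mc F,R\subseteq P}|R|\le\Lambda|P|$ for all $P\in\mc F$. By \cite[Lemma 6.3]{LN}, this is equivalent to sparseness in the usual, wider sense: the cubes $P\in\mc F$ have pairwise disjoint subsets of measure at least $|P|/\Lambda$.

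\subsection{Families of functions}
Let $(Y,|\cdot|)$ be a real Banach space. A \emph{family} $\ff=\{f_P,f_{R,P}\}$ consists of strongly measurable $Y$-valued functions indexed by $P\in\mc D(Q)$ and $R\in\mc D(P)$. For $r\in(0,\infty)$, it satisfies the \emph{$\ell^r$-condition} with constant $C_r$ if
$$|f_{P_1}|\le C_r\Big(\sum_{k=1}^{m-1}|f_{P_{k+1},P_k}|^r+|f_{P_m}|^r\Big)^{1/r}\qquad\text{a.e. on }P_m$$
whenever $P_m\subset\dots\subset P_1$. The second hypothesis of \cite{LLO} is
\begin{equation}\label{cond}
|f_{R,P}|\le|f_R|+|f_P|\qquad\text{a.e. on }R.
\end{equation}
With $\osc(h;R):=\esssup_{x',x''\in R}|h(x')-h(x'')|$, the sharp maximal function is
$$m_P^{\#}\ff(x):=\sup_{R\in\mc D(P):\,x\in R}\osc(f_{R,P};R),\qquad x\in P.$$
For $Y=\R$ this is the setting of \cite{LLO}. We call $\ff$ \emph{canonical} if $f_{R,P}=f_P-f_R$. Allowing a general $Y$ puts square functions, for instance, in canonical form.

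\subsection{Rearrangements and random seminorms}
On a measure space with measure $\mu$ we put $h^*(t):=\inf\{\alpha>0:\mu(|h|>\alpha)\le t\}$. Then $\mu(|h|>h^*(t))\le t$.

Let $V$ be a finite-dimensional real vector space and $(\Omega,\P)$ a probability space. A \emph{random seminorm} on $V$ is a map $N\colon\Omega\times V\to[0,\infty]$ which is measurable in the first variable, and subadditive and absolutely homogeneous in the second, with $0\cdot\infty=0$. We write $N(e)$ for the random variable $N(\cdot,e)$.

\subsection{Local rank}
The \emph{data} of a family $\ff$ at a cube $P$ are
$$e_P(\ff):=\big(f_P|_P,\ ([f_{R,P}|_R])_{R\in\mc D(P)}\big),$$
where functions are identified a.e.\ and $[\,\cdot\,]$ denotes the class modulo constants.

\begin{definition}
A class $\mc C$ of families has \emph{local rank at most $d$} if, for every $P\in\mc D(Q)$, the space $V_P:=\operatorname{span}\{e_P(\ff):\ff\in\mc C\}$ has dimension at most $d$.
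\end{definition}

For $e=(u,([v_R])_R)\in V_P$ and $x\in P$ put
$$U_P(x,e):=|u(x)|,\qquad W_P(x,e):=\sup_{R\in\mc D(P):\,x\in R}\osc(v_R;R),$$
where the representatives $u$ are chosen linearly by means of a basis of $V_P$. These are random seminorms over $P$ with normalised Lebesgue measure. For $e=e_P(\ff)$, the first equals $|f_P|$ a.e.\ and the second equals $m_P^{\#}\ff$ everywhere on $P$.

A single family has local rank at most $1$, and a $d$-dimensional space of families has local rank at most $d$. The definition also covers the following nonlinear example.

\begin{example}\label{median}
For a measurable $g\colon Q\to\R$ let $m_g(P)$ be a median of $g$ on $P$, and let
$$\omega_t(g;P):=\inf_{b\in\R}\big((g-b)\chi_P\big)^*(t|P|).$$
The canonical family with $f_P:=g-m_g(P)$ satisfies the $\ell^1$-condition with $C_1=1$, and $m_P^{\#}\ff=0$. If $|g-b|\le\alpha$ on more than half of $P$, then $|m_g(P)-b|\le\alpha$. Hence $\ga_P(\ff;t)\le2\omega_t(g;P)$ for $t<\frac12$. As $g$ runs over a linear space $V$, these families form a class of local rank at most $\dim V+1$.
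\end{example}

\section{Main results}\label{sec:main}
\subsection{Summation along a contracting family}
Both proofs end with the following form of \cite[Proposition 3.1]{LLO}.

\begin{prop}\label{toy}
Let $\ff$ satisfy the $\ell^r$-condition, let $\mc F$ be contracting, and let $a_P\ge0$, $P\in\mc F$, be functions. Suppose that $|f_P|\le a_P$ a.e.\ on $E_P$, and that $|f_{R,P}|\le2a_P+a_R$ a.e.\ on every successor $R$ of $P$. Then
$$|f_Q|\le3\cdot2^{1/r}C_r\Big(\sum_{P\in\mc F}a_P^r\chi_P\Big)^{1/r}\qquad\text{a.e. on }Q.$$
\end{prop}

\begin{proof}
Almost every $x\in Q$ lies in a finite chain of successors $Q=P_0\supset\dots\supset P_m$ with $x\in E_{P_m}$. Apply the $\ell^r$-condition to this chain and use $(2a+b)^r\le3^r(a^r+b^r)$. Each $a_{P_k}^r$ occurs at most twice.
\end{proof}

\subsection{A common exceptional set}
The next lemma is known. The vectors it provides form a volumetric spanner in the sense of Hazan, Karnin and Meka \cite{HKM}, and the determinant argument can be found in Bhaskara, Mahabadi and Vakilian \cite{BMV}.

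\begin{lemma}\label{spanner}
Let $S\subset\R^d$ be nonempty and bounded, let $k\ge d$ and $\rho>\frac{d}{k-d+1}$. There are $e_1,\dots,e_k\in S$ such that every $e\in S$ equals $\sum_ic_ie_i$ with $\sum_ic_i^2\le\rho$.
\end{lemma}

\begin{proof}
Passing to the span, we may assume that $S$ spans $\R^d$. Let $D\in(0,\infty)$ be the supremum of $\det A$, where $A=\sum_{i=1}^ke_i\otimes e_i$ with $e_i\in S$, and choose the $e_i$ so that $D/\det A$ is close to $1$. Given $e_0\in S$, the Cauchy--Binet formula yields
$$(k+1-d)\det(A+e_0\otimes e_0)=\sum_{j=0}^k\det\sum_{0\le i\le k,\ i\ne j}e_i\otimes e_i\le(k+1)D.$$
Since $\det(A+e_0\otimes e_0)=(1+A^{-1}e_0\cdot e_0)\det A$, we get $A^{-1}e_0\cdot e_0\le\rho$. For $c_i:=A^{-1}e_0\cdot e_i$ we have $\sum_ic_ie_i=e_0$ and $\sum_ic_i^2=A^{-1}e_0\cdot e_0$.
\end{proof}

\begin{lemma}\label{except}
Let $N$ be a random seminorm on a space $V$ of dimension at most $d$. Let $\tau\in(0,1)$ and $\e\in[0,1]$. There is an event $B$ with $\P(B)\le(1+\e)d\tau$ such that, outside $B$ and for all $e\in V$,
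$$N(e)\le\frac4\e\Big(\sum_{j=1}^dN(e)^*(j\tau)^2\Big)^{1/2}\quad\text{if }\e>0,\qquad N(e)\le2d\,N(e)^*(\tau)\quad\text{if }\e=0.$$
\end{lemma}

\begin{proof}
Let $\e>0$ and $S:=\{e:\sum_{j=1}^dN(e)^*(j\tau)^2\le1\}$. By homogeneity it suffices to find $B$ outside which $N(e)\le4/\e$ for all $e\in S$. We may replace $S$ by its intersection with a ball. Indeed, if $B_m$ works for the ball of radius $m$, then $\liminf_mB_m$ works for $S$, by Fatou's lemma.

Apply Lemma \ref{spanner} with $k:=d+\lfloor\e d/3\rfloor$ and $\rho:=3/\e$. Put $h_i:=N(e_i)$ and $G_i:=\{h_i^*(d\tau)<h_i\le h_i^*(\tau)\}$. Since $\P(G_i)\le d\tau$ and $e_i\in S$,
$$\E[h_i^2\chi_{G_i}]\le\int_0^{d\tau}\min\{h_i^*(t),h_i^*(\tau)\}^2\,dt\le2\tau.$$
Let $B$ be the union of the events $\{h_i>h_i^*(\tau)\}$, $1\le i\le k$, and $\{\sum_ih_i^2\chi_{G_i}>4/\e\}$. By Chebyshev's inequality,
$$\P(B)\le k\tau\big(1+\tfrac\e2\big)\le\big(1+\tfrac\e3\big)\big(1+\tfrac\e2\big)d\tau\le(1+\e)d\tau.$$
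We have $h_i^*(d\tau)^2\le1/d$. Hence $\sum_ih_i^2\le\frac4\e+\frac kd\le\frac{16}{3\e}$ outside $B$. There the Cauchy--Schwarz inequality gives $N(e)\le\sum_i|c_i|h_i\le4/\e$ for all $e\in S$.

For $\e=0$ take $S:=\{e:N(e)^*(\tau)\le1\}$, $k:=d$, $\rho:=4d$ and $B:=\bigcup_i\{h_i>1\}$.
\end{proof}

\subsection{A simultaneous principle with prescribed sparseness}

\begin{theorem}\label{thmA}
Let $\mc C$ be a class of local rank at most $d$ whose members satisfy \eqref{cond} and the $\ell^r$-condition with constant $C_r$. Let $\eta,\tau\in(0,1)$ and $\e\in(0,1]$ satisfy
\begin{equation}\label{rangee}
(1+\e)\,2^nd\,\tau\,\frac{2-\tau}{1-\tau}\le1-\eta.
\end{equation}
Then there is an $\eta$-sparse family $\mc F\subset\mc D(Q)$ such that for every $\ff\in\mc C$,
$$|f_Q|\le\frac{12\cdot2^{1/r}C_r}{\e}\Big(\sum_{P\in\mc F}\Gamma_P(\ff)^r\chi_P\Big)^{1/r}\qquad\text{a.e. on }Q,$$
with $\Gamma_P$ given by \eqref{Gamma}. If \eqref{rangee} holds with $\e=0$, the same is true with $\e^{-1}\Gamma_P(\ff)$ replaced by $d\,\ga_P(\ff;\tau)$.
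\end{theorem}

\begin{proof}
Put $a_P(\ff):=4\e^{-1}\Gamma_P(\ff)$ if $\e>0$, and $a_P(\ff):=2d\,\ga_P(\ff;\tau)$ if $\e=0$. Fix a cube $P$. Lemma \ref{except}, applied to $U_P$ and $W_P$, gives sets $B_1,B_2\subset P$, each of measure at most $(1+\e)d\tau|P|$, such that for all $\ff\in\mc C$
$$|f_P|\le a_P(\ff)\ \text{ a.e. on }P\setminus B_1,\qquad m_P^{\#}\ff\le a_P(\ff)\ \text{ on }P\setminus B_2.$$

Call $R\in\mc D(P)$ \emph{bad} if $R\subseteq B_2$ or $|R\cap B_1|\ge(1-\tau)|R|$. The union of the bad cubes has measure at most
$$|B_2|+\frac{|B_1|}{1-\tau}\le(1+\e)d\tau\,\frac{2-\tau}{1-\tau}|P|\le2^{-n}(1-\eta)|P|.$$
In particular, neither $P$ nor any of its children is bad. As in \cite{Hy14}, we stop one step before reaching a bad cube: the successors of $P$ are the maximal cubes among the dyadic parents of bad cubes. Their total measure is at most $(1-\eta)|P|$. By maximality, none of them is bad. Iterating from $Q$, we obtain an $\eta$-sparse family $\mc F$ which does not depend on $\ff$.

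Now fix $\ff\in\mc C$ and $P\in\mc F$. By the Lebesgue differentiation theorem the bad cubes cover almost all of $B_1$, so $|f_P|\le a_P(\ff)$ a.e.\ on $E_P$. Let $R$ be a successor of $P$. Since $R\not\subseteq B_2$, we have $\osc(f_{R,P};R)\le a_P(\ff)$. Since $|R\setminus B_1|>\tau|R|$, there is a subset of $R$ of positive measure on which
$$|f_P|\le a_P(\ff)\qquad\text{and}\qquad|f_R|\le(f_R\chi_R)^*(\tau|R|)\le a_R(\ff).$$
By \eqref{cond} it follows that $|f_{R,P}|\le2a_P(\ff)+a_R(\ff)$ a.e.\ on $R$. Proposition \ref{toy} now applies.
\end{proof}

\begin{remark}
The choice $\tau=\frac{1-\eta}{2^{n+2}d}$, $\e=\frac12$ satisfies \eqref{rangee}, because $\tau\le\frac18$ and $\frac32\cdot\frac14\cdot\frac{15}7<1$. For $d=1$ this is \eqref{llo}.

Suppose that $\ga_P(\ff;t)\le t^{-1/p}A_P(\ff)$, as happens under weak type estimates. For $p\ne2$ the same choice gives $\Gamma_P(\ff)\le C_{n,p,\eta}\,d^{\max\{1/p,1/2\}}A_P(\ff)$. This agrees with the growth obtained for linear operators in \cite{LL}.
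\end{remark}

\subsection{A decoupling lemma}
Let $N$ be a random seminorm, $\mc G$ a finite $\sigma$-algebra, and $v$ a random vector with finitely many values. Null atoms are discarded throughout. For $a>0$ define
$$\pi_a(v\,|\,\mc G):=\sum_e\chi_{\{v=e\}}\,\P\big(N(e)>a\,\big|\,\mc G\big).$$
Thus the conditional probability is computed with the value of $v$ frozen. The next lemma says that an adapted sequence of vectors cannot keep making $N$ large if each vector looked harmless at all earlier times. No integrability of $N$ is assumed.

\begin{lemma}\label{decouple}
For all $d\in\N$ and $\la>0$ there is $T\in\N$ with the following property. Let $N$ be a random seminorm on $\R^d$, let $\mc G_0\subset\dots\subset\mc G_T$ be finite $\sigma$-algebras, and let $v_t$ be $\mc G_t$-measurable vectors such that
$$\pi_1(v_t\,|\,\mc G_s)\le\la,\qquad0\le s<t\le T.$$
Then $\P(N(v_t)>T)\le9\la$ for some $1\le t\le T$.
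\end{lemma}

\begin{proof}
\emph{Step 1: a limiting inequality.} A \emph{system} is a sequence, indexed by $T\in\N$, of the following objects: a probability space, a random seminorm $N$ on $\R^d$, increasing finite $\sigma$-algebras $(\mc G_t)_{t\ge0}$, and $\mc G_t$-measurable vectors $v_t$ and weights $w_t\in[0,1]$, with $v_t=0$ for $t>T$. The index $T$ is suppressed. A system has \emph{dimension at most $k$} if, on each atom of $\mc G_0$, the values of all the $v_t$ span a space of dimension at most $k$.

Fix a free ultrafilter on $\N$, take all limits in $s,t,T$ along it, and write $\Lim:=\lim_s\lim_t\lim_T$. Define
\begin{align*}
\sigma&:=\lim_{a\to\infty}\Lim\E\big[w_t\chi_{\{N(v_t)>a\}}\big],&\rho&:=\Lim\E w_t,\\
\nu_a&:=\Lim\E\big[w_t\,\pi_a(v_t\,|\,\mc G_s)\big],&\nu&:=\lim_{a\to\infty}\nu_a=\inf_a\nu_a.
\end{align*}
These quantities are additive in the weights. They do not change if $v_t$ is altered where $w_t=0$, or if $v_t$ and $w_t$ are altered for a fixed finite set of $t$. We shall prove that every system satisfies
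\begin{equation}\label{limit}
\sigma\le8\nu.
\end{equation}
This implies the lemma, since counterexamples for $T=1,2,\dots$, with $w_t=1$, would form a system with $\nu\le\la$ and $\sigma\ge9\la$.

Let $\Delta_k$ be the least $\Delta\ge0$ such that $\sigma\le8\nu+\Delta\rho$ for all systems of dimension at most $k$. Clearly $\Delta_0=0$ and $\Delta_k\le1$. Assume that $\Delta_{k-1}=0$, and fix a system of dimension at most $k$ and numbers $a,\delta>0$. We claim that
\begin{equation}\label{claim}
\sigma\le8\nu_a+\tfrac12\Delta_k\rho+4\delta.
\end{equation}
Letting $\delta\to0$ and $a\to\infty$ then gives $\Delta_k\le\frac12\Delta_k$. So $\Delta_k=0$, and \eqref{limit} follows by induction.

\emph{Step 2: splitting the weights.} The sequence $s\mapsto\lim_t\lim_T\|\E(w_t|\mc G_s)\|_2^2$ is nondecreasing and bounded. By orthogonality, there is $s_0$ such that
\begin{equation}\label{stable}
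\lim_t\lim_T\|\E(w_t|\mc G_s)-\E(w_t|\mc G_{s'})\|_2\le\delta,\qquad s\ge s'\ge s_0.
\end{equation}
Uniformly bounded arrays $Z=(Z_t)$ of random variables, indexed by $t$ and $T$, carry the semi-inner product $\langle Z,Z'\rangle:=\lim_t\lim_T\E[Z_tZ_t']$. In the associated Hilbert space consider the arrays $X_s=(X_{s,t})_t$, where
$$X_{s,t}:=\chi_{\{\pi_a(v_t|\mc G_s)\le1/4\}}.$$
They have a weak limit $X$ along the ultrafilter. By Mazur's theorem there is a convex combination $Z=\sum_{j=1}^mc_jX_{s_j}$ with $s_j\ge s_0$ and $\|Z-X\|\le\delta$. We may assume that $v_t=0$ and $w_t=0$ for $t\le\max_js_j$. Split $w_t=\sum_{j=0}^mw_t^j$, where
$$w_t^0:=w_t\chi_{\{Z_t<1/2\}},\qquad w_t^j:=w_t\chi_{\{Z_t\ge1/2\}}\frac{c_jX_{s_j,t}}{Z_t}\le2c_jw_t\quad(j\ge1).$$
These weights are $\mc G_t$-measurable. Let $\sigma^j$ and $\nu_a^j$ be the corresponding quantities. Since $1-X_{s,t}\le4\pi_a(v_t|\mc G_s)$,
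\begin{equation}\label{part0}
\sigma^0\le\langle w^0,1\rangle\le2\langle w^0,1-Z\rangle\le2\lim_s\langle w^0,1-X_s\rangle+2\delta\le8\nu_a^0+2\delta.
\end{equation}

\emph{Step 3: lowering the dimension.} Fix $j\ge1$ and put $\mc H:=\mc G_{s_j}$. Replace $v_t$ by $X_{s_j,t}v_t$, which changes neither $\sigma^j$ nor $\nu_a^j$. On an atom $A$ of $\mc H$, the $v_t$ take finitely many values $e$, and each of them satisfies $\P(N(e)>a\,|\,A)\le\frac14$. Among these values choose a basis of their span with maximal volume, and add zero vectors to obtain a list of length $k$. This defines $\mc H$-measurable vectors $b_1,\dots,b_k$. By Cramer's rule,
$$v_t=\sum_{i=1}^k\xi_{t,i}b_i,\qquad|\xi_{t,i}|\le1,$$
with $\mc G_t$-measurable coefficients. Let $I:=\{i:N(b_i)>a\}$, and let $D$ be the event $\{I=\{1,\dots,k\}\}$. Then $\P(D|\mc H)\le\frac14$.

Let $\mc G_t'$ be generated by $\mc G_t$, $\mc H$ and $I$, and put $v_t':=\sum_{i\in I}\xi_{t,i}b_i$. Denote by $\sigma',\nu'$ the quantities of the system $(\mc G_t',v_t',w_t^j)$. Multiplying its vectors and weights by $1-\chi_D$ gives a system of dimension at most $k-1$. Multiplying them by $\chi_D$ gives one of dimension at most $k$. Therefore
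\begin{equation}\label{induct}
\sigma'\le8\nu'+\Delta_k\Lim\E[w_t^j\chi_D].
\end{equation}

\emph{Step 4: returning to the original system.} Since $N(v_t-v_t')\le ka$, we have $\sigma'=\sigma^j$. For $J\subseteq\{1,\dots,k\}$ put $M_t^J:=\P(I=J\,|\,\mc G_t)$. As $I$ depends on neither $s$ nor $t$,
\begin{equation}\label{mart}
\Lim\|M_t^J-M_s^J\|_2^2=\Lim\big(\|M_t^J\|_2^2-\|M_s^J\|_2^2\big)=0.
\end{equation}

On an atom of $\mc G_s'$ both $I$ and the $b_i$ are constant. So every value $e$ taken there by $v_t-v_t'$ satisfies $N(e)\le ka$ on the whole atom. Hence
$$\pi_{(k+1)a}(v_t'\,|\,\mc G_s')\le\pi_a(v_t\,|\,\mc G_s').$$
Let $s_j\le s<t$. On the part of an atom $A$ of $\mc G_s$ where $v_t=e$, define $p^J:=\P(N(e)>a\,|\,A\cap\{I=J\})$, with $p^J:=0$ if $A\cap\{I=J\}$ is null. Then $p^J$ is $\mc G_t$-measurable, and
$$\E\big[w_t^j\pi_a(v_t|\mc G_s')\big]=\sum_J\E\big[w_t^jp^JM_t^J\big],\qquad
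\E\big[w_t^j\pi_a(v_t|\mc G_s)\big]=\sum_J\E\big[w_t^jp^JM_s^J\big].$$
By \eqref{mart} the two expressions have the same limit. Thus $\nu'\le\nu_a^j$.

Finally, by \eqref{mart} and \eqref{stable},
\begin{align*}
\Lim\E[w_t\chi_D]&=\Lim\E\big[w_t\,\P(D|\mc G_s)\big]=\Lim\E\big[\E(w_t|\mc G_s)\chi_D\big]\\
&\le\Lim\E\big[\E(w_t|\mc H)\chi_D\big]+\delta\le\tfrac14\rho+\delta.
\end{align*}
So \eqref{induct} gives $\sigma^j\le8\nu_a^j+2c_j\Delta_k(\frac14\rho+\delta)$. Summing over $j\ge1$ and adding \eqref{part0}, we obtain \eqref{claim}.
\end{proof}

\subsection{A simultaneous principle with prescribed level}

\begin{theorem}\label{thmB}
For all $n,d\in\N$ there are constants $\Lambda$ and $K$, depending only on $n$ and $d$, with the following property. Let $\mc C$ be a class of local rank at most $d$ whose members are canonical and satisfy the $\ell^r$-condition with constant $C_r$. Then there is a $\Lambda$-Carleson family $\mc F\subset\mc D(Q)$ such that for every $\ff\in\mc C$,
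$$|f_Q|\le3\cdot2^{1/r}KC_r\Big(\sum_{P\in\mc F}\ga_P(\ff;2^{-n-6})^r\chi_P\Big)^{1/r}\qquad\text{a.e. on }Q.$$
\end{theorem}

\begin{proof}
Put $\theta:=2^{-n-1}$ and $\la:=2^{-n-5}$, and let $T$ be given by Lemma \ref{decouple}. We prove the theorem with $\Lambda=4T$ and $K=(4T)^T$.

\emph{Step 1: $T$ generations inside a cube.} Fix a cube $P$ and let $N:=U_P+W_P$. For $e\in V_P$ and $S\in\mc D(P)$ write $q_u(e;S):=(N(e)\chi_S)^*(u|S|)$. Set $\mc S_0(P):=\{P\}$. Suppose that $t<T$ and that $S\in\mc S_t(P)$ has the stopping ancestors $P=S_0\supset\dots\supset S_t=S$. Put
$$h_S(e):=\max_{0\le s\le t}q_\la(e;S_s).$$
The successors of $S$ are the maximal cubes $R\in\mc D(S)$ such that
\begin{equation}\label{stop}
q_\theta(e;R)>Th_S(e)\qquad\text{for some }e\in V_P.
\end{equation}
They are proper subcubes of $S$, because $\theta>\la$. Together they form $\mc S_{t+1}(P)$.

Let $e\in V_P$. The dyadic parent of a successor $R$ fails \eqref{stop}, so
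\begin{equation}\label{half}
|\{x\in R:N(x,e)>Th_S(e)\}|\le2^n\theta|R|=\tfrac12|R|.
\end{equation}
By the Lebesgue differentiation theorem,
\begin{equation}\label{outside}
N(e)\le Th_S(e)\qquad\text{a.e. on $S$ outside its successors.}
\end{equation}

\emph{Step 2: the packing estimate.} Choose finitely many cubes of $\mc S_T(P)$, together with all their stopping ancestors. Let $\mc G_t$ be the $\sigma$-algebra on $P$ generated by the chosen cubes in $\mc S_0(P),\dots,\mc S_t(P)$. For a chosen successor $R$ of $S$, rescale the vector in \eqref{stop} to obtain $e_R$ with $h_S(e_R)\le1$ and $q_\theta(e_R;R)>T$. Let $v_t:=\sum e_R\chi_R$, where the sum is over the chosen $R\in\mc S_t(P)$.

For $s<t$, the atom of $\mc G_s$ containing such an $R$ is its ancestor in $\mc S_s(P)$. Hence $\pi_1(v_t|\mc G_s)\le\la$. On the other hand, $N(v_t)>T$ on a portion at least $\theta$ of every chosen $R\in\mc S_t(P)$. Lemma \ref{decouple} shows that, for some $t$, these cubes have total measure at most $9\la\theta^{-1}|P|$. As the finite choice was arbitrary,
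\begin{equation}\label{pack}
\sum_{R\in\mc S_T(P)}|R|\le\tfrac9{16}|P|.
\end{equation}
Define $\mc P_0:=\{Q\}$ and $\mc P_{k+1}:=\bigcup_{P\in\mc P_k}\mc S_T(P)$, and put
$$\mc P:=\bigcup_{k\ge0}\mc P_k,\qquad\mc F:=\bigcup_{P\in\mc P}\ \bigcup_{t<T}\mc S_t(P).$$
By \eqref{pack}, $\mc P$ is contracting, and $\mc F$ has Carleson constant at most $T+T\sum_{k\ge0}(9/16)^k\le4T$.

\emph{Step 3: the domination.} Fix $\ff\in\mc C$. Write $\ga_S:=\ga_S(\ff;\la/2)$ and $N_S:=|f_S|+m_S^{\#}\ff$. Then $N_S\le\ga_S$ on $S$ outside a set of measure at most $\la|S|$. Fix $P\in\mc P$ and abbreviate $h_S:=h_S(e_P(\ff))$. In particular $h_P\le\ga_P$.

Let $R$ be a successor of $S\in\mc S_t(P)$, where $t<T$. By \eqref{half}, the set of $y\in R$ with $N_P(y)\le Th_S$ and $N_R(y)\le\ga_R$ has positive measure. For almost every such $y$,
\begin{equation}\label{jump}
\|f_{R,P}\|_{L^\infty(R)}\le m_P^{\#}\ff(y)+|f_P(y)|+|f_R(y)|\le Th_S+\ga_R.
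\end{equation}
Since $\ff$ is canonical, $f_{R',P}=f_{R',R}+f_{R,P}$ for $R'\subseteq R$. Every $R'\supseteq R$ contains $y$. Hence
$$m_P^{\#}\ff\le m_R^{\#}\ff+m_P^{\#}\ff(y)\le m_R^{\#}\ff+Th_S\qquad\text{on }R.$$
Together with $f_P=f_R+f_{R,P}$ and \eqref{jump}, this gives $N_P\le N_R+2Th_S+\ga_R$ a.e.\ on $R$. Therefore
$$h_R\le2Th_S+2\ga_R.$$
By induction, $h_S\le(4T)^t\max_{s\le t}\ga_{S_s}$ for $S\in\mc S_t(P)$.

For $x\in P$ put
$$a_P(x):=K\max\{\ga_S:x\in S\in\mc S_t(P),\ t<T\}.$$
By \eqref{outside}, $|f_P|\le a_P$ a.e.\ on $P$ outside the cubes of $\mc S_T(P)$. By \eqref{jump}, $|f_{R,P}|\le a_P+a_R$ a.e.\ on each $R\in\mc S_T(P)$. It remains to apply Proposition \ref{toy} to $\mc P$ and to note that $\sum_{P\in\mc P}a_P^r\chi_P\le K^r\sum_{S\in\mc F}\ga_S^r\chi_S$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
\subsection{The range of levels}

\begin{prop}\label{sharprange}
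Suppose that $\eta,\tau\in(0,1)$ violate \eqref{range}. Then there is a $d$-dimensional space $\mc C$ of real canonical families, satisfying the $\ell^r$-condition with $C_r=2$ for every $r$, such that no $\eta$-sparse $\mc F$ and no constant $C$ give
$$|f_Q|\le C\Big(\sum_{P\in\mc F}\ga_P(\ff;\tau)^r\chi_P\Big)^{1/r}\qquad\text{a.e. on $Q$, for all }\ff\in\mc C.$$
\end{prop}

\begin{proof}
Since $\tau\frac{2-\tau}{1-\tau}=\frac\tau{1-\tau}+\tau$, there are positive dyadic rationals $\tau'\le\tau$ and $\alpha_1,\alpha_2$ with
$$(1-\tau')\alpha_1<\tau,\qquad\alpha_2\le\tau,\qquad1-\eta<2^nd(\alpha_1+\alpha_2)\le1.$$
In one sufficiently fine dyadic generation choose disjoint collections $\mc R_i^1,\mc R_i^2$, $1\le i\le d$, of total measures $\alpha_1|Q|$ and $\alpha_2|Q|$, so that no two chosen cubes have the same parent. The parents then have total measure greater than $(1-\eta)|Q|$.

For $R\in\mc R_i^1$ let $G_R\subset R$ be a finite union of dyadic cubes with $|G_R|=(1-\tau')|R|$. For $R\in\mc R_i^2$ let $G_R\subset R$ be a dyadic cube. We take the latter so small that $g_i:=\sum_{R\in\mc R_i^1\cup\mc R_i^2}\chi_{G_R}$ is supported on a set of measure at most $\tau|Q|$. Define canonical families $\ff^i$ by
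$$f_P^i:=\begin{cases}g_i-1&\text{if $P$ lies in a cube of }\mc R_i^1,\\0&\text{if $P$ lies in a cube of }\mc R_i^2,\\g_i&\text{otherwise,}\end{cases}$$
and let $\mc C$ be their span. For $\ff\in\mc C$, the function $f_P$ changes at most once along any chain of cubes. This gives the $\ell^r$-condition.

The function $m_Q^{\#}\ff^i$ vanishes outside the cubes of $\mc R_i^2$, so $\ga_Q(\ff^i;\tau)=0$. Moreover, each $R\in\mc R_i^1\cup\mc R_i^2$ contains a cube $R'\subseteq G_R$ such that $\ga_P(\ff^i;\tau)=0$ for all $P\subseteq R$ meeting $R'$. For $R\in\mc R_i^2$ take $R'=G_R$. For $R\in\mc R_i^1$, descend from $R$ by always passing to a child in which $R\setminus G_R$ has least density. This density stays at most $\tau'$ and eventually becomes $0$, which gives $R'$.

Since $f_Q^i=1$ on $R'$, the asserted bound forces $\mc F$ to contain a cube $P$ with $R\subsetneq P\subsetneq Q$. Thus $E_Q$ misses the parents of all chosen cubes, and $|E_Q|<\eta|Q|$.
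\end{proof}

\subsection{The coefficients}

\begin{prop}\label{sharpcoef}
Let $0<\kappa\le1$, $d\in\N$, and let $\varphi\colon(0,\infty)\to[0,\infty)$ be nonincreasing. There is a step function $(x,y)\mapsto g_x(y)$ on $Q\times Q$ such that the functions $g_x$ span a space of dimension at most $3d$ and, for every $x\in Q$,
$$g_x^*(t|Q|)\le\varphi(t)\quad\text{for }t\ge\frac\kappa d,\qquad g_x(x)\ge c_\kappa\Big(\sum_{j=1}^d\varphi(4j/d)^2\Big)^{1/2}.$$
Here $c_\kappa>0$ depends only on $\kappa$.
\end{prop}

For $g$ in this span consider the family $f_P:=g$, $f_{R,P}:=0$, which satisfies the $\ell^r$-condition with $C_r=1$. On $E_Q$, which has positive measure, a sum over an $\eta$-sparse family reduces to the term of $Q$. Suppose that Theorem \ref{thmA}, for local rank $3d$, holds with constant $1$ and coefficients $\Phi(\ga_P(\ff;\cdot))$, where $\Phi$ is monotone and uses only the levels $t\ge\kappa/d$. Then
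$$\Phi(\varphi)\ge c_\kappa\Big(\sum_{j=1}^d\varphi(4j/d)^2\Big)^{1/2}\qquad\text{for every }\varphi.$$
In this sense \eqref{Gamma} is optimal. The choice $\varphi\equiv1$ shows that the factor $\sqrt d$ there cannot be lowered.

\begin{proof}[Proof of Proposition \ref{sharpcoef}]
Let $2^L\le d<2^{L+1}$. For $0\le k\le L$ put
$$a_k:=\varphi(2^{1-k}),\qquad b_k:=a_k-a_{k-1},\qquad D_k:=2^{-k}d,$$
with $a_{-1}:=0$, and let $\Psi^2:=\sum_kD_kb_k^2$. We have $D_k^{1/2}a_k=\sum_{i\le k}2^{-(k-i)/2}D_i^{1/2}b_i$. So monotonicity and Young's inequality give
$$\sum_{j=1}^d\varphi(4j/d)^2\le\sum_kD_ka_k^2\le12\Psi^2.$$
We may assume that $\Psi>0$. Put $w_k:=D_kb_k^2/\Psi^2$ and $M:=4/\sqrt\kappa$. Call $k$ \emph{active} if $w_k\ge MD_k^{-1/4}$. In that case let $q_k$ be the largest power of $2$ not exceeding $w_kD_k$. Otherwise let $q_k:=1$.

Take independent, uniformly distributed dyadic step functions on $Q$: bits $\xi_1,\dots,\xi_L$, and for each active $k$ two functions $\alpha_k,\beta_k$ with values in the field $\mathbb F_{q_k}$. For active $k$ put
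$$\psi_k(x,y):=q_k^{-1/2}\sum_{z\in\mathbb F_{q_k}}(-1)^{\Tr\left((\alpha_k(x)+\alpha_k(y))z^3+(\beta_k(x)+\beta_k(y))z\right)},$$
where $\Tr$ is the trace onto $\mathbb F_2$. For the other $k$ put $\psi_k:=1$. Weil's bound \cite[Theorem 5.38]{LiN} states that a nontrivial additive character sum over $\mathbb F_q$, with a polynomial argument of degree $m$ coprime to $q$, has modulus at most $(m-1)\sqrt q$. Hence $|\psi_k(x,y)|\le2$, unless $k$ is active and $(\alpha_k,\beta_k)$ agrees at $x$ and $y$. Define
$$g_x(y):=\frac12\sum_{k=0}^Lb_k\psi_k(x,y)\prod_{i=1}^k\chi_{\{\xi_i(y)=\xi_i(x)\}}.$$
These functions span a space of dimension at most $\sum_k2^kq_k\le\sum_k(2^k+w_kd)\le3d$.

Fix $x$. Consider the set of $y$ at which $\alpha_k,\beta_k,\xi_1,\dots,\xi_k$ agree with their values at $x$, for some active $k$. Its relative measure is at most
$$\sum_{k\text{ active}}2^{-k}q_k^{-2}\le\frac4{dM^2}\sum_kD_k^{-1/2}\le\frac\kappa d.$$
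Outside this set we have $|g_x|\le a_L$, and for $k<L$ we have $|g_x|\le a_k$ unless the first $k+1$ bits agree. Thus $g_x^*(\kappa|Q|/d)\le a_L$ and $g_x^*(2^{-k}|Q|)\le a_k$ for $k<L$. This proves the first estimate.

Next, $2g_x(x)=\sum_kb_k\sqrt{q_k}$, and an active $k$ contributes at least $w_k\Psi/\sqrt2$. This suffices if the active $w_k$ sum to at least $\frac12$. Otherwise, since $\sum_kD_k^{-1/8}\le13$, some inactive $k$ has $w_k\ge D_k^{-1/8}/26$. Then $D_k\le(26M)^8$, and so $b_k=\Psi(w_k/D_k)^{1/2}\ge c_\kappa'\Psi$.
\end{proof}

\subsection{The Carleson constant}

\begin{prop}\label{sharpcar}
Let $0<\la<\frac12$. There is $c=c(n,\la)>0$ such that the following holds for all sufficiently large $d$ and every $C>0$. There is a space $V$ of step functions on $Q$ with $\dim V\le d$ such that, if $\mc F\subset\mc D(Q)$ satisfies
\begin{equation}\label{lmoall}
|g-m_g(Q)|\le C\sum_{P\in\mc F}\omega_\la(g;P)\chi_P\qquad\text{a.e. on $Q$, for all }g\in V,
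\end{equation}
then $\sum_{P\in\mc F}|P|\ge c\,d\log d\,|Q|$.
\end{prop}

By Example \ref{median}, the constant $\Lambda$ in Theorem \ref{thmB} is therefore at least of order $d\log d$, however large $K$ is.

\begin{proof}
Fix $p=2^{nm}$ with $2/p\le\la$, and let $J$ be the largest integer with $2p^J\le d$. Let the digit $\xi_i(x)\in\Z_p:=\Z/p\Z$ record the position of the cube of generation $mi$ containing $x$ inside that of generation $m(i-1)$. A cube has \emph{stage $i$} if its generation lies in $[m(i-1),mi)$. On such a cube the digits before $\xi_i$ are constant, and those after $\xi_i$ are independent and uniform.

We assign successive digits to the following variables. For $j=1,\dots,J$ in turn, list first a variable $\beta_j$, and then a variable $c_\ell$ for each of the $p^{J-1}$ lines $\ell\subset\Z_p^J$ parallel to the $j$th axis. Each of these variables is the indicator that its digit is $0$. Let $z$ be the next digit, and let $L$ be the total number of digits used. For $w\in\Z_p^J$ let $\ell_j(w)$ be the line through $w$ in direction $j$. With $0<\e<\frac12$ to be chosen, put
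$$s_w:=\chi_{\{\sum_j\beta_jw_j=z\}},\qquad u_w:=\sum_{j=1}^J\e^jc_{\ell_j(w)},\qquad V:=\operatorname{span}\{s_w,\ s_wu_w:w\in\Z_p^J\}.$$

Fix $j$ and a line $\ell$ in direction $j$. Let $i_0<i$ be the indices of the digits of $\beta_j$ and $c_\ell$. For a point $x$ with $\beta_j(x)=c_\ell(x)=1$ consider
$$g:=\e^{-j}\sum_{w\in\ell}s_w\Big(u_w-\sum_{j'<j}\e^{j'}c_{\ell_{j'}(w)}(x)\Big)\in V.$$
Only finitely many functions arise in this way. Let $P\ni x$. If $P$ has stage at least $i_0$, then on $P$ we have $g=\sum_{w\in\ell}s_w(c_\ell+\rho_w)$ with $0\le\rho_w\le2\e$. We distinguish three cases.
\begin{itemize}
\item The stage of $P$ is less than $i_0$. The function $g$ vanishes unless $\beta_j=1$ or $z=\sum_{j'\ne j}\beta_{j'}w_{j'}$, and this sum is the same for all $w\in\ell$. So $g=0$ on $P$ outside a portion $2/p$.
\item The stage of $P$ lies in $[i_0,i)$. Then $|g|\le2p\e$ on $P$ outside $\{c_\ell=1\}$, which is a portion $1/p$.
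\item The stage of $P$ exceeds $i$. Then $\beta_j=c_\ell=1$ on $P$, so at each point exactly one $s_w$, $w\in\ell$, is nonzero. Hence $1\le g\le1+2\e$ on $P$. If the stage exceeds $L$, then $g$ is constant on $P$.
\end{itemize}
Consequently $|g(x)-m_g(Q)|\ge1-2p\e$, while the sum of $\omega_\la(g;P)$ over all $P\ni x$ not of stage $i$ is at most $2p\e mL$.

Choose $\e$ with $2p\e(1+CmL)<1$. Then \eqref{lmoall} forces the cubes of $\mc F$ of stage $i$ to cover almost all of $\{\beta_j=c_\ell=1\}$, a set of measure $p^{-2}|Q|$. Summing over the $Jp^{J-1}$ stages $i$ gives $\sum_{P\in\mc F}|P|\ge Jp^{J-3}|Q|$.
\end{proof}

\begin{remark}
In Theorem \ref{thmB}, the assumption that the families are canonical cannot be replaced by \eqref{cond}. Fix $m$ with $2^{-nm}\le2^{-n-6}$ and a large integer $G$. Let $g$ be the indicator of a set having density $2^{-nm}$ in every cube of generation $G$. To each cube $R\ne Q$ of generation at most $G$ we attach a family. Put $f_P:=0$ for $P\subseteq R$ and $f_P:=g$ otherwise. For $S\supsetneq R$ let $S'$ be the smallest cube containing $R$ and lying at most $m$ generations below $S$, and put $f_{P,S}:=g$ for $P\subseteq S'$. All other $f_{P,S}$ are zero.

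These families satisfy \eqref{cond} and the $\ell^r$-condition with $C_r=1$. Their local rank is bounded in terms of $n$ and $m$ alone. Among the cubes meeting $R$, only the $m-1$ nearest ancestors of $R$ can have a nonzero coefficient. A common family $\mc F$ must contain one of them for every $R$, whence $\sum_{P\in\mc F}|P|\ge\lfloor G/m\rfloor|Q|$.
\end{remark}

\section{An application to the local mean oscillation estimate}\label{sec:lmo}
Theorem \ref{thmB} and Example \ref{median} give the following at once.

\begin{cor}
Let $V$ be a $d$-dimensional space of real measurable functions on $Q$. Then \eqref{lmoall} holds with $\la=2^{-n-6}$ and a $\Lambda$-Carleson family $\mc F$, where $C$ and $\Lambda$ depend only on $n$ and $d$.
\end{cor}

At a level of order $1/d$ we obtain a convex body version. For a measurable $f\colon Q\to\R^d$ define the symmetric convex sets
$$K_P:=\big\{v\in\R^d:|v\cdot e|\le\omega_\tau(f\cdot e;P)\text{ for all }e\in\R^d\big\},\qquad\tau:=\frac{2^{-n-3}}{d+1}.$$

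\begin{theorem}\label{body}
For every measurable $f\colon Q\to\R^d$ there are a $\frac12$-sparse family $\mc F\subset\mc D(Q)$ and $c\in\R^d$ such that, in the sense of Minkowski sums,
$$f(x)-c\in8\sqrt{d+1}\sum_{P\in\mc F}\chi_P(x)K_P\qquad\text{for a.e. }x\in Q.$$
\end{theorem}

\begin{proof}
On each cube $P$ apply Lemma \ref{except}, with $\e=1$, to $N(x,(e,b)):=|f(x)\cdot e-b|$ on $\R^{d+1}$. This gives $B(P)\subset P$ with $|B(P)|\le2^{-n-2}|P|$. Taking the infimum over $b$, we find
\begin{equation}\label{diff}
f(x)-f(y)\in8\sqrt{d+1}\,K_P,\qquad x,y\in P\setminus B(P).
\end{equation}
Let the successors of $P$ be the maximal $R\in\mc D(P)$ with $|R\cap B(P)|>2^{-n-1}|R|$. They cover almost all of $B(P)$, their total measure is at most $\frac12|P|$, and each satisfies $|R\cap B(P)|\le\frac12|R|$. Iterating from $Q$ gives $\mc F$.

Choose $y_Q\in Q\setminus B(Q)$, and for each successor $R$ of $P$ choose $y_R\in R\setminus(B(P)\cup B(R))$. Almost every $x$ lies in a chain of successors $Q=P_0\supset\dots\supset P_m$ with $x\in P_m\setminus B(P_m)$. Then
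$$f(x)-f(y_Q)=f(x)-f(y_{P_m})+\sum_{k<m}\big(f(y_{P_{k+1}})-f(y_{P_k})\big),$$
and \eqref{diff} gives the result with $c=f(y_Q)$.
\end{proof}

The order $\sqrt d$ is sharp, by Proposition \ref{sharpcoef} with $\varphi\equiv1$.

If $\|\cdot\|$ is any norm on $\R^d$ and $v\in K_P$, then testing with a norming functional gives $\|v\|\le\inf_{b\in\R^d}(\|f-b\|\chi_P)^*(\tau|P|)$. Hence Theorem \ref{body} yields a vector-valued estimate of the type proved by H\"anninen and Hyt\"onen \cite{HH}, with one sparse family and one null set for all norms on $\R^d$. In particular the norm may depend on the point $x$, as it does for a matrix weight.

\end{document}
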